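\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ind}[2]{#1\langle #2\rangle}

\begin{document}

\title{Packing out- and in-branchings in compositions of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\bf good family} in a digraph consists of $p$ out-branchings and $q$ in-branchings which have prescribed roots and are pairwise arc-disjoint. For $p=q=1$, Bang-Jensen and Wang gave a classification and a polynomial algorithm for compositions $S[H_1,\ldots,H_s]$, $s\geq 2$, in which $S$ is semicomplete and the $H_i$ are arbitrary.

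We determine the complexity of the problem for all fixed $p$ and $q$, and we only require $S$ to have bounded independence number. If $p=q=1$, the problem is polynomial. If $\min\{p,q\}=1<\max\{p,q\}$, it is polynomial for strong $S$ and NP-complete when $S$ is a single arc. If $\min\{p,q\}\geq 2$, it is NP-complete already when $S$ is a 2-cycle. For quasi-transitive digraphs, and for digraphs of bounded independence number, it is polynomial for all fixed $p$ and $q$. Our main tool shows that in a digraph of independence number $\alpha$ it suffices to find trees covering a certain set of fewer than $16(p+q)\alpha^2$ vertices. This also proves Thomassen's conjecture on arc-disjoint branchings for digraphs of bounded independence number.
\end{abstract}

\noindent{\bf Keywords:} \texttt{arc-disjoint branchings; semicomplete composition; quasi-transitive digraph; independence number; polynomial algorithm; NP-completeness}

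\section{Introduction}

Our terminology is that of \cite{book}; further definitions are in Section \ref{sec:term}. Digraphs may have 2-cycles, but no loops or parallel arcs. An {\bf out-tree} ({\bf in-tree}) is an oriented tree whose arcs all point away from (towards) one vertex, its {\bf root}. A spanning out-tree (in-tree) is an {\bf out-branching} ({\bf in-branching}). We write $\alpha(D)$ for the independence number of $D$. The digraphs with $\alpha(D)=1$ are the {\bf semicomplete} digraphs.

Throughout, $p,q\geq 1$ and $k=p+q$. Let $u_1,\ldots,u_p,v_1,\ldots,v_q$ be vertices of $D=(V,A)$, not necessarily distinct, which we call the {\bf roots}. A {\bf good family} consists of $k$ pairwise arc-disjoint branchings: an out-branching $B_i^+$ rooted at $u_i$ for each $i\in[p]$ and an in-branching $B_j^-$ rooted at $v_j$ for each $j\in[q]$. The {\bf $(p,q)$-problem} asks whether a good family exists. We call it {\bf polynomial} if a polynomial algorithm decides this and finds a family when there is one. For $p=q=1$ a good family is known as a {\bf good $(u,v)$-pair}.

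Branchings of a single kind are governed by Edmonds' theorem. For $X\subseteq V$ put $\rho^+(X)=|\{i:u_i\in X\}|$ and $\rho^-(X)=|\{j:v_j\in X\}|$. For a set $E$ of arcs, let $d_E^-(X)$ and $d_E^+(X)$ count the arcs of $E$ that enter and leave $X$.

\begin{thm}\label{thm:edmonds}\cite{edmonds}
A set $E\subseteq A$ contains arc-disjoint out-branchings of $D$ rooted at $u_1,\ldots,u_p$ if and only if $d^-_E(X)+\rho^+(X)\geq p$ for every non-empty $X\subseteq V$.
\end{thm}

This form follows from the single-root form by adding a new root with one arc to each $u_i$. The branchings can be found in polynomial time \cite{lovasz76}.

Mixing the two kinds is much harder. Thomassen proved that the $(1,1)$-problem is NP-complete (see \cite{bj91}), and the following conjecture of his is open.

\begin{conj}\label{conj:T}\cite{thomassen}
For some constant $K$, all $K$-arc-strong digraphs have a good $(u,v)$-pair for all $u,v$.
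\end{conj}

Bang-Jensen \cite{bj91} solved the $(1,1)$-problem for tournaments. Bang-Jensen and Wang extended this to semicomplete digraphs.

\begin{thm}\label{thm:BWsemi}\cite{bwsemi}
A semicomplete digraph on at least five vertices has a good $(u,v)$-pair if and only if, for all vertices $z$ and $w$, some $(u,z)$-path is arc-disjoint from some $(w,v)$-path.
\end{thm}

Let $S$ be a digraph on $[s]$ and let $H_1,\ldots,H_s$ be disjoint non-empty digraphs. The {\bf composition} $S[H_1,\ldots,H_s]$ is their union together with all arcs from $H_i$ to $H_j$ for every arc $ij$ of $S$. We call the $H_i$ its {\bf parts}, and we assume that a composition is given with its parts. Good $(u,u)$-pairs in compositions of semicomplete digraphs were treated by Gutin and Sun \cite{gutinsun}. For arbitrary roots, Bang-Jensen and Wang listed all obstructions and deduced the following.

\begin{thm}\label{thm:BW}\cite{bwcomp}
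The $(1,1)$-problem is polynomial for compositions $S[H_1,\ldots,H_s]$, $s\geq 2$, in which $S$ is semicomplete or transitive.
\end{thm}

A digraph is {\bf quasi-transitive} if the ends of each of its paths with two arcs are adjacent. Theorem \ref{thm:BW} implies that the $(1,1)$-problem is polynomial for such digraphs, as conjectured in \cite{survey}.

Related work gives sufficient conditions. A 2-arc-strong digraph with $\alpha(D)\leq 2$ has a good pair for some, but not necessarily all, choices of the roots \cite{bbhy}. A 2-arc-strong semicomplete split digraph has one for all choices \cite{ahls}. Recently Zhou, Bang-Jensen and Gao \cite{zbg} considered digraphs in which every vertex has at most $h$ non-neighbours. They showed that, if the order is large in terms of $p$ and $h$, then arc-connectivity $4p+h$ guarantees a good family with $q=p$. We know of no earlier polynomial algorithm for the $(1,1)$-problem when $\alpha(D)=2$, or for the $(2,1)$-problem in tournaments.

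We extend Theorem \ref{thm:BW} to any number of branchings and to any bound on $\alpha(S)$, and we find exactly where polynomiality ends.

\begin{thm}\label{thm:dichotomy}
Fix $p$, $q$ and $\alpha$, and consider the $(p,q)$-problem for compositions $S[H_1,\ldots,H_s]$ with $s\geq 2$, $\alpha(S)\leq\alpha$ and arbitrary parts.
\begin{itemize}
\item[(i)] If $p=q=1$, it is polynomial.
\item[(ii)] If $\min\{p,q\}=1<\max\{p,q\}$, it is polynomial when $S$ is strong, and NP-complete when $S$ is a single arc.
\item[(iii)] If $\min\{p,q\}\geq 2$, it is NP-complete, even when $S$ is a 2-cycle.
\end{itemize}
\end{thm}

Some restriction on $S$ is necessary, since every digraph is a composition of itself. The transitive case of Theorem \ref{thm:BW} is also contained in (i), see Remark \ref{rem:transitive}. The hard instances have a root inside a part with long sparse paths. Without such parts, any fixed number of branchings can be handled.

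\begin{thm}\label{thm:allpq}
For all fixed $p$, $q$ and $\alpha$, the $(p,q)$-problem is polynomial for
\begin{itemize}
\item[(i)] digraphs $D$ with $\alpha(D)\leq\alpha$;
\item[(ii)] quasi-transitive digraphs;
\item[(iii)] compositions of strong digraphs $S$ with $s\geq 2$ and $\alpha(S)\leq \alpha$ in which each part containing a root is quasi-transitive or has independence number at most $\alpha$.
\end{itemize}
\end{thm}

The structural basis is a counterpart of Theorem \ref{thm:BWsemi} for all $p$, $q$ and $\alpha$.

\begin{thm}\label{thm:helly}
Given $k$ and a digraph $D$ with $\alpha(D)\leq\alpha$, one can find in polynomial time a set $Z$ of fewer than $16k\alpha^2$ vertices with the following property. For every choice of the roots, $D$ has a good family if and only if it has $k$ arc-disjoint trees, each containing $Z$: an out-tree rooted at each $u_i$ and an in-tree rooted at each $v_j$.
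\end{thm}

\begin{coro}\label{cor:T}
Every $16k^2\alpha^2$-arc-strong digraph $D$ with $\alpha(D)\leq\alpha$ has a good family for every choice of the roots. In particular, Conjecture \ref{conj:T} holds for digraphs of bounded independence number.
\end{coro}

{\bf Plan of the paper:} Section \ref{sec:term} collects tools. Section \ref{sec:main} states the main algorithmic result, Theorem \ref{thm:main}, and proves the two hardness results. In Section \ref{sec:core} we prove Theorem \ref{thm:helly} and Corollary \ref{cor:T}. Section \ref{sec:comp} contains the proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}, and Section \ref{sec:qt} that of Theorem \ref{thm:allpq}. Open questions are in Section \ref{sec:remarks}. No proof depends on Theorem \ref{thm:BWsemi} or \ref{thm:BW}.

\section{Terminology and auxiliary results}\label{sec:term}

We write $\ind{D}{X}$ for the subdigraph induced by $X$, and often identify a subdigraph with its vertex set. In a composition, $H(x)$ is the part containing $x$. An {\bf in-neighbour} of a part $H$ is a vertex outside $H$ with an arc to $H$; it then dominates all of $H$. {\bf Out-neighbours} are defined similarly. ``By symmetry'' refers to reversing all arcs and exchanging the $u_i$ with the $v_j$.

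In an out-tree or in-tree $T$, the words parent, child, leaf and descendant refer to the root, and each vertex is its own descendant. The $(x,y)$-path of $T$ is denoted $T[x,y]$. Suppose that all leaves of $T$ lie in a set $Z$. Cutting $T$ at the root, at the vertices of $Z$ and at the vertices with at least two children divides it into paths, which we call {\bf segments}. There are fewer than $2|Z|$ segments, and no vertex has more than $|Z|$ children.

\begin{definition}
An arc set $E$ {\bf supplies} $Z\subseteq V$ if $d_E^-(X)+\rho^+(X)\geq p$ for every $X\subseteq V$ that meets $Z$. It {\bf drains} $Z$ if $d_E^+(X)+\rho^-(X)\geq q$ for every such $X$. The set $Z$ is {\bf feasible} if there are disjoint sets $E^+,E^-\subseteq A$ such that $E^+$ supplies $Z$ and $E^-$ drains $Z$.
\end{definition}

By Menger's theorem, $E$ supplies $Z$ if and only if for each $z\in Z$ it contains arc-disjoint $(u_i,z)$-paths, $i\in[p]$. This can be tested by flows. In particular, arc-disjoint out-trees rooted at $u_1,\ldots,u_p$, each containing $Z$, supply $Z$. By Theorem \ref{thm:edmonds}, a good family exists if and only if $V$ is feasible.

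We need two standard counts. The first is Tur\'an's theorem:
\begin{equation}\label{eq:turan}
\text{a digraph $D$ with $m$ vertices and $\alpha(D)\leq\alpha$ has at least $\tfrac m2\left(\tfrac m\alpha-1\right)$ arcs.}
\end{equation}

\begin{lem}\label{lem:small}
Let $E\subseteq A$ and $1\leq|X|\leq p$. If each $w\in X$ is the head of at least $p-\rho^+(\{w\})$ arcs of $E$, then $d^-_E(X)+\rho^+(X)\geq p$.
\end{lem}

\begin{proof}
At most $|X|(|X|-1)$ arcs lie inside $X$, so $d^-_E(X)+\rho^+(X)\geq|X|(p-|X|+1)\geq p$.
\end{proof}

Ordered pairs $(x_i,y_i)$, $i\in[r]$, are {\bf linkable} in $D$ if $D$ has arc-disjoint $(x_i,y_i)$-paths, $i\in[r]$. Our algorithms rely on the following theorem of Fradkin and Seymour.

\begin{thm}\label{thm:FS}\cite{fs}
For fixed $r$ and $\alpha$, one can decide in polynomial time whether $r$ given pairs are linkable in a digraph $D$ with $\alpha(D)\leq\alpha$.
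\end{thm}

The terminals may coincide, since attaching new pendant terminals raises $\alpha(D)$ by at most $2r$. The paths can also be found, as follows. Grow an out-tree $T$ from $x_1$ so that, for some $x\in T$, the pairs $(x,y_1),(x_2,y_2),\ldots,(x_r,y_r)$ remain linkable in $D-A(T)$. While $y_1\notin T$, the last arc by which the first path leaves $V(T)$ can be added to $T$, so a suitable arc can be found by trial. Once $y_1\in T$, take $T[x_1,y_1]$ and continue with the other pairs in $D-A(T)$. Deleting the arcs of a tree at most doubles the independence number, so Theorem \ref{thm:FS} applies throughout.

Finally we recall the decomposition theorem of Bang-Jensen and Huang. The decomposition can be computed in polynomial time, see \cite{book}.

\begin{thm}\label{thm:BH}\cite{bh}
Let $Q$ be a quasi-transitive digraph with at least two vertices. If $Q$ is strong, it is a composition of a strong semicomplete digraph with at least two vertices. Otherwise it is a composition of an acyclic transitive digraph, and the parts are the strong components of $Q$.
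\end{thm}

\section{The main theorem and the hard cases}\label{sec:main}

Let $\ell\geq 2$. A digraph $H$ is {\bf $(k,\ell)$-dense} if every path with $\ell$ vertices in $H$ contains a vertex set $N$ such that $\ind HN$ has more than $3k|N|$ arcs. A digraph without such paths is trivially $(k,\ell)$-dense.

\begin{thm}\label{thm:main}
Fix $p$, $q$, $\alpha$ and $\ell$. Consider compositions $Q=S[H_1,\ldots,H_s]$ with $\alpha(S)\leq\alpha$ in which each part containing a root is a single vertex or has both an in-neighbour and an out-neighbour. The $(p,q)$-problem is polynomial for these compositions in each of the following cases.
\begin{itemize}
\item[(A)] $\min\{p,q\}=1$.
\item[(B)] Each part containing a root is $(k,\ell)$-dense.
\end{itemize}
\end{thm}

The next two lemmas show that the neighbours are needed in (A) when $k\geq 3$, and that density is needed in (B). Membership in NP is clear in both.

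\begin{lem}\label{lem:hard1}
If $\min\{p,q\}=1<\max\{p,q\}$, then the $(p,q)$-problem is NP-complete for compositions of a single arc.
\end{lem}

\begin{proof}
By symmetry let $p=1$ and $q\geq 2$. The hamiltonian cycle problem is NP-complete for digraphs of maximum out-degree 2 \cite{plesnik}. Splitting a vertex shows that it is NP-complete to decide whether such a digraph $G$ has a hamiltonian path starting at a given vertex $a$.

Form $H$ from $G$ and a complete digraph $K$ on $q+1$ vertices as follows. Choose distinct $u,u'\in K$ and add the arc $u'a$. Then add arcs from $G$ to $K$ until every vertex of $G$ has out-degree exactly $q$. Obtain $Q$ by adding a vertex $z$ dominated by all of $H$. The roots are $u_1=u$ and $v_1=\cdots=v_q=z$.

Suppose that $Q$ has a good family. The in-branchings use $q$ of the $q+1$ arcs leaving each vertex of $G$, so each vertex of $G$ has at most one child in $B_1^+$. As $u'a$ is the only arc entering $G$, the branching $B_1^+$ contains a hamiltonian path of $G$ starting at $a$.

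Conversely, such a path extends to a hamiltonian $(u,z)$-path of $Q$, which we take as $B_1^+$. Let $E$ be the set of remaining arcs. Every vertex of $H$ is the tail of at least $q$ arcs of $E$, and all but one have their arc to $z$ in $E$. Hence $d^+_E(X)\geq q$ for every non-empty $X\subseteq V(H)$: use the arcs to $z$ if $|X|>q$, and the symmetric form of Lemma \ref{lem:small} otherwise. Sets containing $z$ have $\rho^-(X)=q$. So $E$ drains $V(Q)$.
\end{proof}

\begin{lem}\label{lem:hard2}
If $p,q\geq 2$, then the $(p,q)$-problem is NP-complete for compositions of a 2-cycle.
\end{lem}

\begin{proof}
We reduce from 3-SAT. Let $\lambda_{ji}$ be the $i$th literal of the $j$th clause, where $j\in[m]$ and $i\in[3]$. We first build a digraph $G$. It has a vertex $u$, also denoted $t_{m+1,1}$. For each occurrence $o=(j,i)$ it has two {\bf selectors} $a_o,r_o$ and two {\bf receivers} $t_o,e_o$. There are two kinds of arcs.
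\begin{itemize}
\item The {\bf link arcs} are $t_{j+1,1}a_{ji}$ for $i\in[3]$ and $t_{j,i+1}r_{ji}$ for $i\in[2]$, where $j\in[m]$.
\item For each variable $x$, order its occurrences cyclically and let $o'$ be the one after $o$. Put $(f_o,g_o)=(a_o,r_o)$ if $\lambda_o=x$ and $(f_o,g_o)=(r_o,a_o)$ if $\lambda_o=\neg x$. The {\bf true arcs} of $x$ are all $f_ot_o$ and $g_oe_o$. Its {\bf false arcs} are all $g_ot_o$ and $f_{o'}e_o$.
\end{itemize}
The true and false arcs of $x$ alternate along a cycle $\Gamma_x$ of the underlying graph, and they all go from selectors to receivers. No arc of $G$ enters $r_{j3}$.

Add a complete digraph $K$ on $k$ vertices, and a vertex $z$ joined to every other vertex by a 2-cycle. Call the arcs between $G$ and $V(K)\cup\{z\}$ {\bf outer}. As $p,q\geq 2$, we can add arcs between $G$ and $K$ so that the following hold, where arcs at $z$ are counted.
\begin{itemize}
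\item Each $r_{j3}$ is the head of $p$ outer arcs, and every other vertex of $G$ is the head of $p-1$.
\item Each selector is the tail of $q-1$ outer arcs, $t_{11}$ is the tail of $q+1$, and every other vertex of $G$ is the tail of $q$.
\end{itemize}
The resulting digraph $Q$ is a composition of a 2-cycle, with parts $H=Q-z$ and $z$. Let $u_1=u$ and let all other roots be $z$.

Suppose that $Q$ has a good family. Colour the arcs of the out-branchings red and those of the in-branchings blue. Selectors have in-degree $p$, so all link arcs are red. Therefore all outer arcs leaving $u$ or a receiver other than $t_{11}$ are blue. On $\Gamma_x$, each selector needs a blue arc and each receiver needs a red arc. Since $\Gamma_x$ has as many arcs as vertices, the colours alternate along it. It follows that all outer arcs leaving selectors are blue too. Set $x$ true if its true arcs are red, and false otherwise. Then the unique red arc of $G$ entering $t_o$ is $a_ot_o$ if $\lambda_o$ is true, and $r_ot_o$ if $\lambda_o$ is false.

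All red arcs leaving $G$ start at $t_{11}$. As $B_1^+$ reaches $z$, there is a red $(u,t_{11})$-path $P$ in $G$. Suppose that $P$ contains $t_{j1}$, where $j\leq m$, and follow $P$ backwards from there. From $t_{ji}$ we come to $a_{ji}$ and then $t_{j+1,1}$ if $\lambda_{ji}$ is true. Otherwise we come to $r_{ji}$ and then $t_{j,i+1}$. Since $P$ cannot contain $r_{j3}$, clause $j$ has a true literal and $P$ contains $t_{j+1,1}$. By induction all clauses are satisfied.

Conversely, take a satisfying assignment. Colour red the link arcs, the true arcs of true variables, the false arcs of false variables, the outer arcs entering $G$, all arcs leaving $z$, and $t_{11}z$. Identify $V(K)$ with $\mathbb Z_k$ and also colour red the arcs from $y$ to $y+1,\ldots,y+p-1$ for each $y\in K$. Colour all other arcs blue. Every $w\in H$ is now the head of at least $p-\rho^+(\{w\})$ red arcs and the tail of at least $q$ blue arcs. A non-empty set $X\subseteq V(H)$ therefore satisfies both cut conditions, by Lemma \ref{lem:small} when it is small and by the arcs at $z$ when it is large. Using the first true literal of each clause gives a red $(u,z)$-path. So a set $X$ containing $z$ either contains $u$ or is entered by a red arc, and it too satisfies both conditions. Thus the red arcs supply $V(Q)$ and the blue arcs drain it.
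\end{proof}

\section{Good families in digraphs of bounded independence number}\label{sec:core}

A good pair of $D-z$ extends to $D$ whenever $z$ has an in-neighbour and an out-neighbour \cite{bbhy,bwcomp}. We need an extension lemma that also works when the existing trees pass through $z$ and use up its arcs. Put $d=4k\alpha$.

\begin{lem}\label{lem:absorb}
Let $Z$ be feasible in a digraph $D$ and let $z\notin Z$. Suppose that $Z$ contains a set of $d$ in-neighbours of $z$ and a set of $d$ out-neighbours of $z$, each inducing a subdigraph of independence number at most $\alpha$. Then $Z\cup\{z\}$ is feasible, and the two arc sets can be updated in polynomial time.
\end{lem}

\begin{proof}
Let $N$ be the given set of in-neighbours. Suppose that $E^+$ and $E^-$ are disjoint, that $E^+$ supplies a set $Z^+\supseteq N$ and that $E^-$ drains a set $Z^-\supseteq N$. We modify them so that $E^+$ supplies $z$ as well. Applying this statement and then its symmetric form proves the lemma.

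We begin with a standard trimming step (compare \cite{lovasz73}). For each $x\in N$ in turn, choose arc-disjoint $(u_i,x)$-paths in $E^+$, $i\in[p]$, and delete from $E^+$ all other arcs with head $x$. Sets containing $x$ still satisfy the cut condition, and other sets are unaffected. Treat $E^-$ symmetrically. Now every $x\in N$ is the head of at most $p$ arcs of $E^+$ and the tail of at most $q$ arcs of $E^-$.

Let $J=\{x\in N:xz\in E^-\}$. If $|N\setminus J|\geq p$, add all arcs from $N\setminus J$ to $z$ to $E^+$. They enter every set that contains $z$ and avoids $Z^+$, so we are done.

Otherwise $|J|/\alpha\geq 4k-p+1$. By \eqref{eq:turan}, $\ind DJ$ has at least $(4k-p)|J|/2\geq(k+q)|J|$ arcs, of which at most $k|J|$ lie in $E^+\cup E^-$. So some $x\in J$ is the tail of $q$ arcs $xx_1,\ldots,xx_q$ of $\ind DJ$ outside $E^+\cup E^-$. In $E^-$, replace $xz$ by these $q$ arcs. Only a set $X$ with $x\in X$ and $z\notin X$ loses an outgoing arc. If some $x_i\notin X$, then $xx_i$ makes up for the loss. If all $x_i$ lie in $X$, then the $q$ arcs $x_iz$ of $E^-$ leave $X$. Hence $E^-$ still drains $Z^-$, and $J$ has become smaller. Trim again and repeat.
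\end{proof}

We now remove vertices until few are left. A reduction to a bounded core is also used, for a different purpose, in \cite{zbg}.

\begin{thm}\label{thm:core}
Given $k$ and a digraph $S$ with $\alpha(S)\leq\alpha$, one can find in polynomial time a set $C\subseteq V(S)$ with $|C|<16k\alpha^2$ and the following property. For every composition $Q=S[H_1,\ldots,H_s]$ and every choice of the roots, $Q$ has a good family if and only if $\bigcup_{i\in C}V(H_i)$ is feasible. A good family can be constructed in polynomial time from arc sets that witness feasibility.
\end{thm}

\begin{proof}
Start with $C=V(S)$. As long as some vertex has in-degree and out-degree at least $d$ in $\ind SC$, remove it from $C$. At the end, suppose that $m$ vertices have in-degree less than $d$ in $\ind SC$. They span at most $(d-1)m$ arcs, so $m<2d\alpha$ by \eqref{eq:turan}. The same holds for out-degrees, and so $|C|<4d\alpha=16k\alpha^2$.

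If $Q$ has a good family, every set is feasible. For the converse, restore the removed vertices of $S$ in reverse order. When $i$ is restored, $d$ of its in-neighbours are already present. Choosing one vertex from each of their parts gives $d$ in-neighbours of $H_i$ that induce a copy of an induced subdigraph of $S$. The same holds for out-neighbours. So Lemma \ref{lem:absorb} adds the vertices of $H_i$ to the feasible set one by one. Finally $V(Q)$ is feasible, and Theorem \ref{thm:edmonds} gives the family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helly} and Corollary \ref{cor:T}]
Apply Theorem \ref{thm:core} with $S=D$ and single vertices as parts, and let $Z=C$. Trees as in Theorem \ref{thm:helly} show that $Z$ is feasible, and a good family is itself a collection of such trees. This proves the theorem.

By Theorem \ref{thm:edmonds}, a $K$-arc-strong digraph has $K$ arc-disjoint out-branchings with arbitrary roots, so any $K$ pairs are linkable in it. For $K=16k^2\alpha^2$ we can therefore link the $k|Z|$ pairs $(u_i,z)$ and $(z,v_j)$ with $z\in Z$. Hence $Z$ is feasible.
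\end{proof}

For semicomplete digraphs we get an exponent that does not depend on $k$.

\begin{coro}\label{cor:fpt}
For semicomplete digraphs on $n$ vertices, the $(p,q)$-problem can be decided in time $f(k)n^{O(1)}$ for a computable function $f$.
\end{coro}

\begin{proof}
Fomin and Pilipczuk \cite{fp} solve the following problem in time $g(|R|)n^{O(1)}$, with $g$ computable. Given a directed multigraph $R$, a semicomplete digraph $D$ and prescribed images for some vertices of $R$, map $V(R)$ injectively into $V(D)$ so that the arcs of $R$ become linkable pairs.

The trees in Theorem \ref{thm:helly} may be assumed to have their leaves in $Z$. Replacing each segment by an arc turns their union into a directed multigraph $R$ of size $O(k^2)$. It is again an arc-disjoint union of $k$ trees of the required kinds containing $Z$. Up to renaming the vertices other than the roots and those of $Z$, the number of such $R$ is bounded in terms of $k$. Test each of them, keeping $Z$ and the roots fixed. Any positive answer shows that $Z$ is feasible.
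\end{proof}

\section{Good families in compositions}\label{sec:comp}

Let $Q$ be as in Theorem \ref{thm:main}. If a part without roots has no in-neighbour or no out-neighbour, there is no good family. So we may assume that every part with more than one vertex has both. In this section a quantity is {\bf bounded} if it is at most a computable function of $k$ and $\alpha$.

The {\bf core parts} are the parts given by Theorem \ref{thm:core} together with the parts containing roots. Their number is bounded. Let $L$ be the union of their vertex sets. Then $Q$ has a good family if and only if $L$ is feasible. The set $L$ may be large, and its parts are arbitrary. We shall show that only a bounded number of paths are needed outside $L$. These are found by Theorem \ref{thm:FS}, and $L$ is handled by flows and matchings.

\subsection{The parts outside the core}

We first shrink the other parts. Reductions of this kind for arc-disjoint paths go back to Bang-Jensen and Maddaloni \cite{bm}.

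\begin{lem}\label{lem:shrink}
Let $Q'$ be obtained by keeping only $k$ vertices of each non-core part that has more than $k$ vertices. Then $Q$ has a good family if and only if $Q'$ has one, and a family for $Q$ can be constructed from one for $Q'$ in polynomial time.
\end{lem}

\begin{proof}
Theorem \ref{thm:core} applies to both digraphs with the same set $L$. If $Q'$ has a good family, then $L$ is feasible in $Q'$ and hence in $Q$.

Conversely, let $T_1,\ldots,T_k$ be the branchings of a good family of $Q$. We treat the shrunken parts one at a time, keeping arc-disjoint trees that contain $L$. Let $H$ be such a part and let $h_1,\ldots,h_k$ be its remaining vertices. Suppose that $T_i$ is an out-tree meeting $H$. Its root is not in $H$. Let $y$ be the parent of a vertex of $H$ that is closest to the root. Delete $H$ from $T_i$, add the arc $yh_i$, and add the arc $h_ix$ for each $x\notin H$ whose parent was in $H$. The result is an out-tree with the same vertices outside $H$. Treat in-trees symmetrically. The new $T_i$ meets $H$ only in $h_i$, so the trees stay arc-disjoint. In the end they lie in $Q'$, so $L$ is feasible in $Q'$.
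\end{proof}

From now on we replace $Q$ by $Q'$. Then $D_0=Q-L$ satisfies $\alpha(D_0)\leq k\alpha$. Let $A_L$ be the set of arcs with at least one end in $L$.

Call a core part {\bf large} if it has more than one vertex. For each large part $H$, fix a set $Y^-(H)$ of $p$ in-neighbours of $H$, or of all its in-neighbours if there are fewer. Likewise fix a set $Y^+(H)$ of $q$ out-neighbours, or of all of them. Fix also $y^-(H)\in Y^-(H)$ and $y^+(H)\in Y^+(H)$. Let $Z_0$ consist of the roots, the core parts with one vertex, and all the sets $Y^-(H)$ and $Y^+(H)$. Its size is bounded.

\subsection{Good families with short stems}

Let $T$ be an out-tree rooted at $u_i$ that contains $Z_0$, and let $H=H(u_i)$. If $H$ is large, the {\bf guide} of $T$ is the path $T[u_i,y^-(H)]$, and the {\bf stem} of $T$ is the longest initial subpath of the guide that lies in $H$. Otherwise both consist of $u_i$ alone. Symmetrically, for an in-tree rooted at $v_j$ in a large part $H$, the guide is $T[y^+(H),v_j]$ and the stem is its longest terminal subpath in $H$.

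The hypotheses (A) and (B) are used to shorten stems.

\begin{lem}\label{lem:stemA}
If $q=1$ and $Q$ has a good family, then it has one in which the stem of the in-branching has at most $p^2+p$ vertices.
\end{lem}

\begin{proof}
Choose the family so that the stem $h_1\cdots h_m$ of $B^-=B_1^-$ is shortest, and suppose that $m>p^2+p$. Let $H=H(v_1)$ and $y=y^+(H)$. Let $w$ be the vertex preceding $h_1$ on the guide, so that $w$ dominates $H$. Let $O$ be the set of arcs of the out-branchings.

At most $p$ of the arcs $h_iy$ lie in $O$. As $m-1\geq p^2+p$, there are indices $a$ and $b=a+p\leq m$ such that $h_iy\notin O$ for $a\leq i<b$. In $B^-$, replace $h_ih_{i+1}$ by $h_iy$ for $a\leq i<b$, and replace $wh_1$ by $wh_b$. Only vertices of the guide are affected. The vertex $y$ still reaches $w$ and hence $v_1$, and each $h_i$ with $i<b$ reaches $y$. So we obtain an in-branching, and its stem $h_b\cdots h_m$ is shorter.

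The set $O'$ of arcs outside the new in-branching contains $O\setminus\{wh_b\}$. We claim that it supplies $V(Q)$. Only sets $X$ with $h_b\in X$ and $w\notin X$ need checking. If $X$ contains $h_a,\ldots,h_{b-1}$, then $p$ arcs $wh_i$ of $O'$ enter $X$. Otherwise some arc $h_ih_{i+1}$ with $a\leq i<b$ enters $X$. It lies in $O'\setminus O$ and makes up for the loss of $wh_b$. By Theorem \ref{thm:edmonds} we get a good family with a shorter stem, a contradiction.
\end{proof}

\begin{lem}\label{lem:stemB}
If (B) holds and $Q$ has a good family, then it has one in which all stems have fewer than $\ell$ vertices.
\end{lem}

\begin{proof}
Choose the family so that the sum of the orders of the $k$ stems is minimum. By symmetry, suppose that the stem $P$ of $B_i^+$ has at least $\ell$ vertices. Let $H=H(u_i)$, and take $N\subseteq V(P)$ inducing more than $3k|N|$ arcs. Let $x$ be the vertex following $P$ on the guide of $B_i^+$. All of $H$ dominates $x$.

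Call $w\in N$ {\bf blocked} if $wx$ lies in an out-branching or on the guide of an in-branching. At most $k$ vertices are blocked, and the last vertex of $P$ is blocked if it lies in $N$. If some unblocked $w$ has $wx$ in no branching, then making $w$ the parent of $x$ in $B_i^+$ shortens $P$, a contradiction. So for each unblocked $w$ the arc $wx$ lies in an in-branching $B^-_{j(w)}$.

Consider the arcs $ww'$ of $\ind HN$. At most $k|N|$ of them have a blocked tail, and at most $k|N|$ lie in the branchings. At most $q|N|$ are such that $w$ is unblocked and $w'$ is a descendant of $w$ in $B^-_{j(w)}$. Indeed, given $w'$ and $j=j(w)$, the vertex $w$ must precede $x$ on $B_j^-[w',v_j]$. Hence some arc $ww'$ is of none of these three kinds.

Replace $wx$ by $ww'$ in $B^-_{j(w)}$. This gives an in-branching, and its guide is unchanged because $w$ is unblocked. Now $wx$ is in no branching, and we can shorten $P$ as before, a contradiction.
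\end{proof}

\subsection{Trees with few vertices in each part}

\begin{lem}\label{lem:skeleton}
Let $Z\supseteq Z_0$. Let $E$ be an arc set containing arc-disjoint out-branchings $B_1^+,\ldots,B_p^+$ rooted at $u_1,\ldots,u_p$, and suppose that each vertex is the tail of at most $\Delta$ arcs of $Q$ outside $E$. Then $E$ contains arc-disjoint out-trees $T_1,\ldots,T_p$ with the same roots, each containing $Z$ and having its leaves in $Z$, such that for every $i$:
\begin{itemize}
\item[(a)] the stem of $T_i$ is no longer than that of $B_i^+$;
\item[(b)] for each segment $R$ of $T_i$ and each part $H$, at most $\Delta+k|Z|+1$ inner vertices of $R$ lie in $H$ but not on the stem.
\end{itemize}
\end{lem}

\begin{proof}
Among all arc-disjoint out-trees in $E$ that have these roots, contain $Z$ and satisfy (a), choose a collection with the fewest arcs. Then all leaves lie in $Z$. Suppose that (b) fails, and let $h_0,\ldots,h_m$ be the vertices it counts, in their order on $R$. Thus $m>\Delta+k|Z|$.

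We choose a vertex $x\in T_i$ as follows. If $T_i[u_i,h_0]$ does not lie in $H$, let $x$ be the tail of an arc of this path that enters $H$. Otherwise $H=H(u_i)$ is large, and $h_0$ is not on the guide, since it would then be on the stem. In this second case let $x=y^-(H)$. In both cases $x$ dominates $H$ and is not a descendant of $h_0$.

At most $\Delta+k|Z|$ arcs with tail $x$ lie outside $E$ or in one of the trees. So for some $j\geq 1$ the arc $xh_j$ lies in $E$ and in no tree. Make $x$ the parent of $h_j$ in $T_i$, which gives an out-tree. The former parent of $h_j$ is an inner vertex of $R$ and a descendant of $h_0$, so it differs from $x$. It has become a leaf outside $Z$, and we delete it.

The guide changes only if it contained $h_j$, and hence $h_0$. Then we are in the first case, and the subpath of the guide from $x$ to $h_j$ has been replaced by an arc between two different parts. This does not lengthen the stem. So (a) still holds and there are fewer arcs, a contradiction.
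\end{proof}

\subsection{Certificates}

Below, $M^+$ and $M^-$ are lists of ordered pairs of vertices of $D_0$, with repetitions allowed. When evaluating cut conditions we regard these pairs as extra arcs.

\begin{definition}
A {\bf certificate} consists of vertex sets $Z^+,Z^-\supseteq Z_0$, arc sets $F^+,F^-\subseteq A_L$ and lists $M^+,M^-$ with the following properties.
\begin{itemize}
\item[(C1)] The pairs of $M^+$ and $M^-$ together are linkable in $D_0$.
\item[(C2)] $F^+\cup M^+$ supplies $Z^+$, and $F^-\cup M^-$ drains $Z^-$.
\item[(C3)] There are disjoint sets $E^+,E^-\subseteq A_L$ with $F^+\subseteq E^+$ and $F^-\subseteq E^-$ such that for every large part $H$:
\begin{itemize}
\item for each $w\in H\setminus Z^+$, the set $E^+$ contains all arcs from $Y^-(H)$ to $w$ and at least $p-|Y^-(H)|$ arcs of $H$ with head $w$;
\item for each $w\in H\setminus Z^-$, the set $E^-$ contains all arcs from $w$ to $Y^+(H)$ and at least $q-|Y^+(H)|$ arcs of $H$ with tail $w$.
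\end{itemize}
\end{itemize}
\end{definition}

\begin{lem}\label{lem:sound}
(a) If (C2) and (C3) hold, then
\begin{equation}\label{eq:L}
E^+\cup M^+\text{ supplies }L\qquad\text{and}\qquad E^-\cup M^-\text{ drains }L.
\end{equation}
(b) If (C1) holds and disjoint sets $E^+,E^-\subseteq A_L$ satisfy \eqref{eq:L}, then a good family exists and can be constructed in polynomial time from these sets and the paths of (C1).
\end{lem}

\begin{proof}
(a) Let $X$ meet $L$. If it meets $Z^+$, the first cut condition holds by (C2). Otherwise $X'=X\cap V(H)$ is non-empty for some large part $H$. Let $E'$ be the set of arcs of $E^+$ with head in $H$ and tail in $V(H)\cup Y^-(H)$. Since $X$ avoids $Y^-(H)$, each arc of $E'$ entering $X'$ also enters $X$. At least $p$ such arcs exist: use the arcs from $y^-(H)$ if $|X'|>p$, and (C3) with Lemma \ref{lem:small} otherwise. The second condition follows by symmetry.

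(b) Replace each pair by its path in $D_0$. This does not decrease the number of arcs entering or leaving any set, and the two arc sets stay disjoint. So $L$ is feasible, and Theorem \ref{thm:core} applies.
\end{proof}

\begin{lem}\label{lem:complete}
There is a bounded number $c$ with the following property. Suppose that $Q$ has a good family in which the stems of the out-branchings have at most $\ell^+$ vertices and those of the in-branchings have at most $\ell^-$. Then there is a certificate with $|Z^\pm|\leq c$, $|M^\pm|\leq c$ and $|F^\pm|\leq c+k\ell^\pm$.
\end{lem}

\begin{proof}
Let $O$ be the set of arcs of the out-branchings. Obtain $Z^-$ by adding to $Z_0$ the tails of all arcs of $O$ with head in $Z_0$. Then $|Z^-|\leq(p+1)|Z_0|$. Apply the symmetric form of Lemma \ref{lem:skeleton} with $Z=Z^-$, $E=A(Q)\setminus O$ and $\Delta=p$. It gives in-trees $T_1^-,\ldots,T_q^-$.

Let $I$ consist of the arcs of the in-branchings, the arcs of the $T_j^-$, and all arcs from $H\setminus Z^-$ to $Y^+(H)$ for each large part $H$. By the choice of $Z^-$ we have $I\cap O=\emptyset$. Each vertex is the tail of at most $3q$ arcs of $I$. Obtain $Z^+$ by adding to $Z_0$ the heads of all arcs of $I$ with tail in $Z_0$. Then $|Z^+|\leq(3q+1)|Z_0|$. Lemma \ref{lem:skeleton} with $Z=Z^+$, $E=A(Q)\setminus I$ and $\Delta=3q$ gives out-trees $T_1^+,\ldots,T_p^+$. All $k$ trees are arc-disjoint.

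Let $F^+$ be the set of arcs of the $T_i^+$ that lie in $A_L$. Each tree has a bounded number of segments, and there is a bounded number of core parts. So by Lemma \ref{lem:skeleton}(b), the number of arcs of $F^+$ not on stems is bounded. The stem arcs on a segment are consecutive. Hence deleting $F^+$ cuts the segments into a bounded number of non-trivial paths, all in $D_0$. Let $M^+$ list their pairs of ends. Define $F^-$ and $M^-$ symmetrically. This gives the size bounds and (C1).

Replacing these paths by single arcs turns the $T_i^+$ into arc-disjoint out-trees in $F^+\cup M^+$. They still contain $Z^+$, since no vertex of $Z^+$ is an inner vertex of a segment. Together with the symmetric statement this gives (C2).

For (C3), let $E^-=A_L\cap I$ and $E^+=A_L\setminus I$. Let $H$ be large and let $w\in H\setminus Z^+$. By the choice of $Z^+$, no arc from $Y^-(H)$ to $w$ is in $I$. As $w$ is not a root, it is the head of $p$ arcs of $O$, and these lie in $E^+$. If $|Y^-(H)|<p$, then $Y^-(H)$ contains all in-neighbours of $H$, so at least $p-|Y^-(H)|$ of these arcs lie in $H$. For $w\in H\setminus Z^-$, the arcs from $w$ to $Y^+(H)$ are in $I$ by definition, and the in-branchings provide the required arcs of $H$ in the same way.
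\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:dichotomy}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Compute the core, apply Lemma \ref{lem:shrink}, and fix the sets $Y^\pm(H)$.

\medskip\noindent{\bf Case (B).} By Lemmas \ref{lem:stemB}, \ref{lem:complete} and \ref{lem:sound}, a good family exists if and only if there is a certificate whose six members have size at most $c+k\ell$. We try all of the polynomially many candidates. Condition (C1) is tested by Theorem \ref{thm:FS}, and (C2) by flows.

For (C3), first check that no arc is forced into both $E^+$ and $E^-$, whether by $F^\pm$ or by the requirements involving $Y^\pm(H)$. Each remaining arc inside a large part can serve either its head, as an arc of $E^+$, or its tail, as an arc of $E^-$. Meeting the remaining degree demands is thus a bipartite matching problem. If some candidate passes, Lemma \ref{lem:sound} constructs the family.

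\medskip\noindent{\bf Case (A).} By symmetry let $q=1$. The stems of the out-branchings may now be long, so we do not enumerate $F^+$. We try all $Z^-,F^-,M^+,M^-$ of size at most $c+k(p^2+p)$, and put
\[
E^-=F^-\cup\{wy^+(H): H\text{ large},\ w\in H\setminus Z^-\},\qquad E^+=A_L\setminus E^-.
\]
We test (C1) by Theorem \ref{thm:FS} and \eqref{eq:L} by flows. If both hold, Lemma \ref{lem:sound}(b) constructs a good family.

Conversely, suppose that a good family exists. By Lemmas \ref{lem:stemA} and \ref{lem:complete}, there is a certificate whose $Z^-,F^-,M^+,M^-$ are among those tried. Since $Y^+(H)=\{y^+(H)\}$, the set $E^-$ displayed above consists exactly of the arcs that (C3) forces into $E^-$, and no further arcs are demanded. So (C3) holds with the displayed sets $E^-$ and $E^+$. By Lemma \ref{lem:sound}(a), this choice passes the test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
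The hardness statements are Lemmas \ref{lem:hard1} and \ref{lem:hard2}. If $S$ is strong, every part has an in-neighbour and an out-neighbour, so Theorem \ref{thm:main}(A) completes the proof of (ii).

It remains to prove (i). Let $u$ and $v$ be the roots. As $s\geq 2$, there is no good pair unless every part without an out-neighbour contains $v$ but not $u$, and every part without an in-neighbour contains $u$ but not $v$. Assume this. Suppose that $H=H(v)$ has no out-neighbour and $|H|\geq 2$, and let $Y\neq\emptyset$ be its set of in-neighbours. We claim that $Q$ has a good $(u,v)$-pair if and only if
\begin{itemize}
\item[(1)] $H$ has an in-branching rooted at $v$;
\item[(2)] $|Y|\geq 2$, or $H$ has at least $|H|$ arcs; and
\item[(3)] $Q-H$ has an out-branching rooted at $u$ that is arc-disjoint from a spanning forest of in-trees with roots in $Y$.
\end{itemize}
Restricting a good pair gives (1) and (3). The pair uses at least $2|H|$ arcs with head in $H$. If $|Y|=1$, only $|H|+|A(H)|$ such arcs exist, which gives (2).

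Conversely, we extend the subdigraphs in (1) and (3). Suppose that $y_1,y_2\in Y$ are distinct, and take distinct $h_1,h_2\in H$. For the in-branching, join $y_1$ to $h_1$ if $y_1$ is a root of the forest, and join all other roots of the forest to $h_2$. For the out-branching, add $y_2h_1$ and all arcs $y_1h$ with $h\in H-h_1$. If $Y=\{y\}$, let $ab$ be an arc of $H$ outside the in-branching in (1). Use $yb$ for the in-branching, and add $ab$ and all arcs $yh$ with $h\in H-b$ to the out-branching. This proves the claim.

After checking (1), we may therefore replace $H$ by a digraph on $\{v,v'\}$: a 2-cycle if $H$ has at least $|H|$ arcs, and the arc $v'v$ otherwise. The proof of the claim converts a good pair of the new digraph into one of $Q$. Regard $v$ and $v'$ as separate parts. They are adjacent, so $\alpha(S)$ does not change. Treat $H(u)$ symmetrically if it has no in-neighbour. Now Theorem \ref{thm:main}(A) applies.
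\end{proof}

\section{Good families in quasi-transitive digraphs and in compositions of transitive digraphs}\label{sec:qt}

\begin{lem}\label{lem:qtdense}
Let $t=6k+2$. Every quasi-transitive digraph is $(k,t^{t-1})$-dense.
\end{lem}

\begin{proof}
Both $K_t$ and $K_{t,t}$ have more than $3k$ times as many edges as vertices. So it suffices to prove the following by induction on $j$. If $P$ is a path with at least $t^j$ vertices, then the underlying graph on $V(P)$ contains $K_{t,t}$ or $K_{j+1}$ as a subgraph.

This is trivial for $j=0$. Let $j\geq 1$ and apply Theorem \ref{thm:BH} to the subdigraph induced by $V(P)$. If it is strong, each of its parts is completely adjacent to the rest. If not, the strong component containing the first vertex of $P$ reaches all other components, and so dominates them by transitivity. In both cases $V(P)$ splits into non-empty sets $V_1$ and $V_2$ that are completely adjacent. If both have at least $t$ vertices, we have $K_{t,t}$. Otherwise let $|V_1|<t$. Then $P-V_1$ consists of at most $t$ paths, and one of them has at least $t^{j-1}$ vertices. Apply induction to this path. If the outcome is $K_j$, add a vertex of $V_1$ to it.
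\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allpq}]
For (i), apply Theorem \ref{thm:main}(B) with single vertices as parts. By \eqref{eq:turan}, a digraph of independence number at most $\alpha$ is $(k,\ell)$-dense whenever $\ell>(6k+1)\alpha$. Together with Lemma \ref{lem:qtdense}, this shows that (iii) also follows from Theorem \ref{thm:main}(B).

For (ii), let $Q$ be quasi-transitive with at least two vertices. If $Q$ is strong, use Theorem \ref{thm:BH} and (iii). Otherwise there is no good family unless $Q$ has a unique initial strong component $Q_1$, containing all $u_i$, and a unique terminal strong component $Q_2$, containing all $v_j$. By Theorem \ref{thm:BH}, $Q_1$ then dominates all other vertices and $Q_2$ is dominated by all other vertices. Decompose each of $Q_1$ and $Q_2$ by Theorem \ref{thm:BH}, unless it is a single vertex. Take the remaining vertices, if there are any, as one more part. This expresses $Q$ as a composition of a semicomplete digraph. Each part containing a root is quasi-transitive, and it is a single vertex or has both an in-neighbour and an out-neighbour. So Lemma \ref{lem:qtdense} and Theorem \ref{thm:main}(B) apply.
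\end{proof}

\begin{remark}\label{rem:transitive}
Let $Q$ be a composition of a transitive digraph $S$ with $s\geq 2$. The strong components of $S$ are complete digraphs. If $Q$ has a good pair and $S$ is not strong, then $S$ has a unique initial component, which dominates all other vertices, and a unique terminal component, which is dominated by all other vertices. Merging the parts outside these two components makes $Q$ a composition of a semicomplete digraph. Hence Theorem \ref{thm:dichotomy}(i) contains all of Theorem \ref{thm:BW}. The single arc and the 2-cycle are transitive, so for transitive compositions the $(p,q)$-problem is NP-complete for every $(p,q)\neq(1,1)$.
\end{remark}

\section{Remarks}\label{sec:remarks}

Unlike \cite{bwcomp}, we do not give a list of the exceptional digraphs. The role of such a list is played by Theorem \ref{thm:helly} and by the certificates of Section \ref{sec:comp}. In the NP-complete cases of Theorem \ref{thm:dichotomy}, no description by efficiently verifiable obstructions exists unless NP $=$ coNP.

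Apart from Corollary \ref{cor:fpt}, the exponents of our algorithms are large and depend on $p$, $q$ and $\alpha$. We do not know whether the polynomial cases for compositions of semicomplete digraphs are fixed-parameter tractable in $p+q$. Nor do we know the complexity for tournaments when $p$ and $q$ are part of the input.

The constant in Corollary \ref{cor:T} has not been optimized. The bounds of \cite{zbg} are much better for the digraphs to which they apply, namely large digraphs with few non-neighbours at each vertex. Removing the dependence on $\alpha$ altogether is Conjecture \ref{conj:T}, which remains open.

\end{document}
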